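\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\vac}{|0\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Span}{span}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Principal subspaces of type $C$]
{Classical freeness and a factorization formula
for the principal subspaces of $\widehat{\mathfrak{sp}}_{2n}$}
\author{Claude}
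\date{Autonomous unpublished manuscript}


\begin{abstract}
The principal subspace of the vacuum module of
$\widehat{\mathfrak{sp}}_{2n}$ is shown to be classically free for every rank
$n$ and every positive integer level $k$, and its $C_2$-algebra is given by
explicit relations. The case $k=1$ is a conjecture of Milas. As an application,
the character of this space is shown to be the product of the level $k$
principal subspace characters of types $A_n$ and $A_{n-1}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the commutative algebra obtained from a principal
subspace by passing to the PBW graded space. Let $\g$ be a simple Lie algebra,
$\n$ the nilradical of a Borel subalgebra, and $L_k(\g)$ the integrable vacuum
module of level $k\ge1$. The principal subspace of Feigin and Stoyanovsky
\cite{FS} is the vertex algebra
\[
W=U(\n\otimes t^{-1}\C[t^{-1}])\vac\subset L_k(\g).
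\]
Let $R_W=W/C_2(W)$. The arc algebra $J_\infty R_W$ maps onto the graded space
$\gr W$ of Li's filtration \cite{Li}, and $W$ is called classically free if this
map is an isomorphism \cite{EH}. This means that every relation in $\gr W$
follows by differentiation and multiplication from relations containing no
derivatives.

We prove that $W$ is classically free for $\g=\mathfrak{sp}_{2n}$ and all $n,k$
(Theorem \ref{thm:free}). We then use this result to show that the characters
$H_{X,k}(q)$ of the principal subspaces of type $X$ satisfy
\begin{equation}\label{FACTOR}
H_{C_n,k}(q)=H_{A_n,k}(q)\,H_{A_{n-1},k}(q)
\end{equation}
for all $n,k$ (Theorem \ref{thm:factor}). Here $H_{A_0,k}=1$.

Let us recall what is known. At level one, classical freeness of $W$ was proved
by Li and Milas in type $A$ \cite{LM1} and by Milas in type $D$ \cite{Mi}. Both
proofs degenerate the relations to quadratic monomials and apply quantum
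dilogarithm identities. In type $C$ at level one, Milas showed that
$J_\infty R_W\to\gr W$ is injective in polynomial degree at most two, and in
weight at most eleven for $C_3$. He conjectured injectivity in every rank
\cite[Conjecture 9.7]{Mi}. He also proved \eqref{FACTOR} for $k=1$ by Durfee
expansions \cite[Theorem 9.3]{Mi}, the case $n=2$ being in \cite{LM1}. The
discussion of higher levels in \cite[Section 12]{Mi} ends with a factorization
conjecture in type $C$.

Classical freeness depends delicately on the algebra and the level. It holds for
$L_k(\mathfrak{sp}_{2n})$ \cite{LS} and $L_1(\mathfrak{sl}_n)$ \cite{Ka}. It
fails for $L_1(E_8)$ \cite{SZ}, and for the principal subspace of type $C_n$ at
level $-1/2$ when $n\ge4$ \cite{LM2}.

The case $n=2$, $k=1$ shows what is new in type $C$. Let $a,b,c,y$ be root
vectors for the roots $2\epsilon_1$, $\epsilon_1+\epsilon_2$, $2\epsilon_2$,
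$\epsilon_1-\epsilon_2$. Our presentation reads
\[
R_W=\C[a,b,c,y]/(a^2,\ ab,\ ac+2b^2,\ bc,\ c^2,\ ay,\ by^2,\ y^3).
\]
Thus cubic relations occur already at level one. To see their origin, take the
ideal $(a^2,a'^2)$, put $a'=a+sy$, and let $s\to0$. The limit is the ideal
$(a^2,ay,y^3)$. A degeneration of this kind, which merges two independent sets
of currents, is the reason for \eqref{FACTOR}.

To bound the arc algebra from above, we filter its dual by restricting
correlation functions to diagonals. This method goes back to \cite{FS}, and a
version for toric varieties is developed in \cite{DFMM}. We apply it to
composite currents built by two alternating operations. One multiplies by a new
current, and the other extracts a coefficient with respect to a vector variable.
Any two composite currents satisfy a vanishing condition on the diagonal, and we
follow its order through the construction. The resulting bound is summed by
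counting homomorphisms of finite abelian $p$-groups. It equals the character of
$W$ found by Butorac \cite{Bu}. For \eqref{FACTOR} we use the deformation method
of Stoyanovsky \cite{St}, developed further by Creutzig and Garner \cite{CG}.
That step requires the same bound in type $A$, so we treat types $A$ and $C$
together.

The paper is organized as follows. Section 2 gives the relations. In Section 3
we derive the bound and prove classical freeness. Section 4 contains the proof of
\eqref{FACTOR}.

\section{Relations for the currents}

\subsection{Principal subspaces}
We fix $n,k\ge1$ and consider two cases. In both,
$E_i=\Span(e_1,\dots,e_i)$ for $0\le i\le n$.

\smallskip
{\it Case} (A): $\g=\mathfrak{sl}_{n+1}$. Let $e_1,\dots,e_{n+1}$ be a basis of
$\C^{n+1}$, and let $f_0,\dots,f_n$ be the linear forms with
$f_j(e_i)=\delta_{i,j+1}$. For a vector $v$ and a linear form $w$ write
$x(v,w)=v\otimes w$. Set
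\[
\n=\bigoplus_{i=1}^{n}x(E_i,f_i),\qquad
F_i=\Span(f_i,\dots,f_n),\qquad K=k.
\]

{\it Case} (C): $\g=\mathfrak{sp}_{2n}$. Let
$e_1,\dots,e_n,f_0,\dots,f_{n-1}$ be a basis of $\C^{2n}$, with symplectic form
$\omega(e_i,f_j)=\delta_{i,j+1}$, $\omega(e_i,e_j)=\omega(f_i,f_j)=0$. Identify
$\g$ with $S^2\C^{2n}$ by $x(v,w)u=\omega(v,u)w+\omega(w,u)v$. Set
\[
\n=S^2E_n\oplus\bigoplus_{i=1}^{n-1}x(E_i,f_i),\qquad
F_i=E_i^\perp=E_n+\Span(f_i,\dots,f_{n-1}),\qquad K=2k.
\]

We write $X(m)=X\otimes t^m$ and give $X(-m)$ the weight $m$. For a graded space
$M=\oplus_NM_N$ we put $\ch M=\sum_Nq^N\dim M_N$. Inequalities between series
are meant coefficientwise.

Let $(q)_m=\prod_{j=1}^m(1-q^j)$. For partitions $\lambda,\nu$ with conjugates
$\lambda',\nu'$, set
\[
\pair\lambda\nu=\sum_{a,b}\min(\lambda_a,\nu_b)=\sum_{j\ge1}\lambda'_j\nu'_j,
\qquad
(q)_\lambda=\prod_{j\ge1}(q)_{\lambda'_j-\lambda'_{j+1}}.
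\]
We denote by $2\mu$ the partition with parts $2\mu_a$. The following formulas
are due to Georgiev \cite{G} in Case (A) (see also \cite{FS}), and to Butorac
\cite{Bu} in Case (C). They are usually written in terms of the conjugate
partitions.

\begin{prop}\label{prop:known}
In Case {\rm(A)},
\begin{equation}\label{FA}
\ch W=\sum_{\lambda^{(1)},\dots,\lambda^{(n)}}
\frac{q^{\pair{\lambda^{(n)}}{\lambda^{(n)}}}}{(q)_{\lambda^{(n)}}}
\prod_{i=1}^{n-1}
\frac{q^{\pair{\lambda^{(i)}}{\lambda^{(i)}}-\pair{\lambda^{(i+1)}}{\lambda^{(i)}}}}
{(q)_{\lambda^{(i)}}}.
\end{equation}
In Case {\rm(C)}, with $\lambda^{(n)}=2\mu$,
\begin{equation}\label{FC}
\ch W=\sum_{\lambda^{(1)},\dots,\lambda^{(n-1)},\mu}
\frac{q^{\pair\mu\mu}}{(q)_\mu}
\prod_{i=1}^{n-1}
\frac{q^{\pair{\lambda^{(i)}}{\lambda^{(i)}}-\pair{\lambda^{(i+1)}}{\lambda^{(i)}}}}
{(q)_{\lambda^{(i)}}}.
\end{equation}
In both sums, all parts of $\lambda^{(1)},\dots,\lambda^{(n)}$ are at most $K$.
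\end{prop}

\subsection{Arc algebras}
Let $P=S(\n\otimes t^{-1}\C[t^{-1}])$. For $X\in\n$ put
$X(z)=\sum_{j\ge0}X(-j-1)z^j$, and extend this to a ring homomorphism
$S(\n)\to P[[z]]$, $a\mapsto a(z)$. For a homogeneous ideal $I\subset S(\n)$,
the arc algebra $J_\infty(S(\n)/I)$ is the quotient of $P$ by the ideal generated
by the coefficients of $a(z)$, $a\in I$.

In each weight, Li's filtration of $W$ is the PBW filtration up to renumbering
(see \cite[Section 2]{LM2}). So $\gr W$ is the quotient of $P$ by an ideal stable
under the translation operator, and $R_W$ is the image of $S(\n\otimes t^{-1})$.
If $I$ vanishes in $R_W$, we therefore have surjections
\begin{equation}\label{SURJ}
J_\infty(S(\n)/I)\longrightarrow J_\infty R_W\longrightarrow\gr W.
\end{equation}
The same holds with any Lie subalgebra of $\g$ in place of $\n$.

\subsection{The relations}
From now on, $I\subset S(\n)$ denotes the ideal generated by the following
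elements. In Case (A) we take
\begin{equation}\label{RA}
x(v,w)^{k+1}\qquad(v\in E_i,\ w\in F_i,\ 1\le i\le n).
\end{equation}
In Case (C) we take
\begin{align}
&x(v,v)^{k+1}&&(v\in E_n),\label{RC1}\\
&x(v,v)^a\,x(v,w)^b&&(2a+b>2k,\ v\in E_i,\ w\in F_i,\ 1\le i\le n-1).\label{RC2}
\end{align}
We set $A=J_\infty(S(\n)/I)$.

\begin{lem}\label{lem:rel}
The ideal $I$ vanishes in $R_W$.
\end{lem}
\begin{proof}
If $X$ is conjugate to a highest root vector, integrability gives
\begin{equation}\label{INT}
X(-1)^{k+1}\vac=0.
\end{equation}
This covers \eqref{RA} and \eqref{RC1}. In \eqref{RC2} we have $\omega(v,w)=0$,
so the operators $X=x(v,v)(-1)$, $Y=x(v,w)(-1)$, $Z=x(w,w)(-1)$ commute.

Let $k=1$. Applying \eqref{INT} to $x(v+sw,v+sw)$, we see that $X^2$, $XY$ and
$XZ+2Y^2$ kill $\vac$. Hence so does $Y^3$, and $X^aY^b\vac=0$ whenever
$2a+b>2$.

For general $k$, embed $L_k(\g)$ in $L_1(\g)^{\otimes k}$. Then $X^aY^b\vac$ is
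a linear combination of tensors $\bigotimes_lX^{a_l}Y^{b_l}\vac$ with
$\sum_l(2a_l+b_l)>2k$. Each of them has a zero factor.
\end{proof}

\section{The character of the arc algebra}

\subsection{Clusters}
For $v\in E_i$ set $y_i(v)=x(v,f_i)$, except that $y_n(v)=x(v,v)$ in Case (C).
Let $P_i\subset P$ be the subalgebra generated by the modes of the $y_j(v)$ with
$j\le i$. Thus $P_n=P$ and $P_0=\C$.

We define successively finite sets of symbols
\begin{equation}\label{STAGES}
\cB_n,\ \cC_n,\ \cB_{n-1},\ \cC_{n-1},\ \dots,\ \cC_1,\ \cB_0,
\end{equation}
called clusters. A cluster $c$ in $\cB_i$ or $\cC_i$ has a size $|c|$ and a
degree $\deg c\ge1$. It carries a polynomial map
$E_i\to S^{\deg c}(\n)$, $v\mapsto c(v)$, homogeneous of degree $|c|$ in $v$. We
also use an auxiliary symbol $1$, with $1(v)=1$ and $|1|=0$. We start from
$\cB_n=\emptyset$.

\smallskip
{\it Multiplication.} The set $\cC_i$ consists of symbols $c*j$, with
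\[
(c*j)(v)=c(v)\,y_i(v)^j .
\]
We allow $c\in\cB_i$ with $|c|>0$ and $j\ge0$; $c\in\cB_i$ with $|c|=0$ and
$j=0$; and $c=1$ with $j\ge1$. We keep only the symbols of size at most $K$. In
this step, the clusters $c\in\cB_i$ of size $0$ are called inert.

\smallskip
{\it Extraction.} The set $\cB_{i-1}$ consists of symbols $c[\nu]$, where
$c\in\cC_i$ and $0\le\nu\le|c|$. Their polynomials are defined by
\[
c(v+\sigma e_i)=\sum_\nu\sigma^{|c|-\nu}\,c[\nu](v)\qquad(v\in E_{i-1}).
\]
If $i=1$ we keep only $\nu=0$, since the other coefficients vanish.

\smallskip
The next lemma explains the restriction on the size.

\begin{lem}\label{lem:size}
If $c*j$ has size greater than $K$, then $(c*j)(v)\in I$ for all $v\in E_i$.
\end{lem}
\begin{proof}
For $i=n$ in Case (C) this is \eqref{RC1}. In the other cases, $(c*j)(v)$ is a
sum of products
\[
g\cdot x(v,v)^a\,x(v,w_1)\cdots x(v,w_b),\qquad 2a+b=|c*j|,
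\]
where $g\in S(\n)$ and $w_l\in F_i$ do not depend on $v$, and $a=0$ in Case (A).
Indeed, both operations preserve this form, because $f_i\in F_i\subset F_{i-1}$,
and $e_i\in F_{i-1}$ in Case (C). If $2a+b>K$, such a product lies in $I$, by
polarization of \eqref{RA} or \eqref{RC2} in $w$.
\end{proof}

We call $c$ the parent of $c*j$ and of $c[\nu]$. We define lengths by
$\ell(c*j)=|c|+j$ and $\ell(c[\nu])=\nu$. The length equals the size, except on
$\cC_n$ in Case (C), where it is half the size.

For each step in \eqref{STAGES}, fix an injective function $\varepsilon$ from
the set of non-inert parents to $[0,1)$ such that $|c|<|c'|$ implies
$\varepsilon(c)<\varepsilon(c')$. In a multiplication step, $1$ counts as a
parent.

We attach to each pair of clusters in the same set an integer
$\beta(d_1,d_2)=\beta(d_2,d_1)$. Let $c_1,c_2$ be the parents of $d_1,d_2$, and
put $\ell_a=\ell(d_a)$ and $\beta(1,\cdot)=0$. If one of the parents is inert,
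set $\beta(d_1,d_2)=\beta(c_1,c_2)$. Otherwise, number the pair so that
\begin{equation}\label{NUMBER}
\varepsilon(c_1)\ge\varepsilon(c_2),\qquad
\text{and }\ell_1\ge\ell_2\text{ if }c_1=c_2.
\end{equation}
Let $\theta=1$ if $\ell_1<\ell_2$ and $\theta=0$ otherwise, and set
\begin{equation}\label{BETA}
\beta(d_1,d_2)=\beta(c_1,c_2)+2\min(\ell_1,\ell_2)
-\min(|c_1|,\ell_2)-\min(\ell_1,|c_2|)+\theta.
\end{equation}

By induction, $\beta(d,d)$ is even. Also $\ell_a-|c_a|$ is either nonnegative for
both $a$ or nonpositive for both $a$. This implies
\[
\min(|c_1|,\ell_2)+\min(\ell_1,|c_2|)\le\min(|c_1|,|c_2|)+\min(\ell_1,\ell_2).
\]
Since $\beta=2\min(\ell_1,\ell_2)$ on $\cC_n$, induction gives
$\beta(d_1,d_2)\ge\min(|d_1|,|d_2|)\ge0$.

\subsection{A filtration of the dual space}
Fix a weight $N$. We regard $\varphi\in(A_N)^*$ as a linear form on $P$ which
vanishes in the other weights.

A configuration is a finite multiset $\bc=\{c_1,\dots,c_r\}$ of clusters from
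one of the sets \eqref{STAGES}. We put $\deg\bc=\sum_a\deg c_a$ and
\[
\varphi_\bc(u)=\varphi\bigl(u\cdot c_1(v_1)(z_1)\cdots c_r(v_r)(z_r)\bigr).
\]
Here $u$ ranges over $P_i$ if the clusters are in $\cB_i$, and over $P_{i-1}$ if
they are in $\cC_i$. This expression is a polynomial in the points
$p_a=(z_a,v_a)\in\C\times E_i$. It is symmetric in the points belonging to equal
clusters, and it is zero if $\deg\bc>N$.

We say that $\bc$ controls a subspace $U\subset(A_N)^*$ if, for all
$\varphi\in U$, all $u$ and all $a\ne b$, the polynomial $\varphi_\bc(u)$
vanishes to order at least $\beta(c_a,c_b)$ along $p_a=p_b$. We put
\[
U^\bc=\{\varphi\in U\mid\varphi_\bc(u)=0\text{ for all }u\}.
\]

\begin{prop}\label{prop:filt}
For each of the sets \eqref{STAGES}, the configurations of degree at most $N$ can
be listed as $\bc^1,\dots,\bc^M$ with the following property. If $U_0=(A_N)^*$
and $U_m=U_{m-1}^{\bc^m}$, then $\bc^m$ controls $U_{m-1}$ for all $m$, and
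$U_M=0$.
\end{prop}

The proof uses two elementary lemmas. In both, the points lie in a
finite-dimensional vector space, and the polynomials may depend on further
variables.

\begin{lem}\label{lem:mult}
Let $G(p_1,p_2;\eta_1,\dots,\eta_J)$ be a polynomial which is symmetric in the
points $\eta_l$ and vanishes to order at least $\beta$ along $p_1=p_2$. For
$0\le h\le J$, let $G_h(p_1,p_2)$ be obtained by setting $h$ of the $\eta_l$
equal to $p_2$ and the others equal to $p_1$. If $G_h=0$ for $m$ values of $h$,
then every $G_h$ vanishes to order at least $\beta+m$ along $p_1=p_2$.
\end{lem}
\begin{proof}
Put $\delta=p_2-p_1$. In multi-index notation,
$G=\sum_{|\alpha|\ge\beta}\delta^\alpha G^{(\alpha)}$, where $G^{(\alpha)}$ is a
polynomial in $p_1$ and the power sums $\sum_l(\eta_l-p_1)^\gamma$ with
$|\gamma|\ge1$. In $G_h$ such a power sum becomes $h\delta^\gamma$. So the part
of $G_h$ of degree $e$ in $\delta$ is a polynomial in $h$ of degree at most
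$e-\beta$. It has $m$ zeros, hence it vanishes if $e<\beta+m$.
\end{proof}

\begin{lem}\label{lem:extr}
If $\sum_{h=0}^mG_h(p_1,p_2)\sigma^h$ vanishes to order at least $\beta$ along
$\{p_1=p_2,\ \sigma=1\}$, then every $G_h$ vanishes to order at least $\beta-m$
along $p_1=p_2$.
\end{lem}
\begin{proof}
The coefficient of $(\sigma-1)^j$ vanishes to order at least $\beta-j$. Each
$G_h$ is a linear combination of these coefficients with $0\le j\le m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:filt}]
For $\cB_n$ there is only the empty configuration, and the assertion holds
because $P_n=P$. We now pass from one set in \eqref{STAGES} to the next.

A configuration $\bd=\{d_a\}$ is called a child of $\bc$ if $\bc$ is the multiset
of the parents $c_a$ of the $d_a$, with the symbols $1$ omitted. Put
\[
\Phi(\bd)=\sum_a\bigl(\ell_a^2+2\varepsilon(c_a)\ell_a\bigr),
\qquad\ell_a=\ell(d_a),
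\]
where the sum omits inert parents. In the given list we replace each $\bc$ by its
children of degree at most $N$, in weakly decreasing order of $\Phi$.

We have $\varphi_\bc=0$ if and only if $\varphi_\bd=0$ for all children $\bd$ of
$\bc$. For extraction this is the definition of $c[\nu]$. For multiplication,
the ``only if'' part is clear. The ``if'' part follows by taking the children
which consist of the $c*0$, $c\in\bc$, and any number of copies of $1*1$, since
the modes of the $y_i(v)$ generate $P_i$ over $P_{i-1}$. Thus the new chain of
subspaces refines the old one.

It remains to prove the following. Suppose that $\bc$ controls $\C\varphi$, that
$\bd$ is a child of $\bc$, and that $\varphi_{\bd'}=0$ for all children $\bd'$
with $\Phi(\bd')>\Phi(\bd)$. Then $\bd$ controls $\C\varphi$.

Consider two members $d_1,d_2$ of $\bd$. If one of their parents is inert, the
required vanishing is inherited from $\varphi_\bc$. Otherwise we number them as
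in \eqref{NUMBER}. Replacing $(\ell_1,\ell_2)$ by $(\ell_1-h,\ell_2+h)$ changes
$\Phi$ by
\[
2h\bigl(h-\ell_1+\ell_2-\varepsilon(c_1)+\varepsilon(c_2)\bigr).
\]
For an integer $h$, this is positive unless
\begin{equation}\label{RANGE}
0\le h\le\ell_1-\ell_2\quad(\theta=0),\qquad\qquad
\ell_1-\ell_2<h\le0\quad(\theta=1).
\end{equation}

{\it Multiplication.} Write $d_a=c_a*j_a$. In the definition of
$\varphi_\bd(u)$, place the $j_1+j_2$ factors $y_i$ of $d_1$ and $d_2$ at
independent points $\eta_l\in\C\times E_i$. We obtain a polynomial $G$, symmetric
in the $\eta_l$. It is a combination, with polynomial coefficients, of
polynomials $\varphi_\bc(u')$ with $u'\in P_i$. So it vanishes to order at least
$\beta(c_1,c_2)$ along $p_1=p_2$.

Let $-j_2\le h\le j_1$, with $h$ outside \eqref{RANGE}. We claim that
$G_{j_2+h}=0$. If one of the two new sizes exceeds $K$, this follows from Lemma
\ref{lem:size}. Otherwise $G_{j_2+h}=\varphi_{\bd'}(u)$ for a child $\bd'$ with
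$\Phi(\bd')>\Phi(\bd)$. Here a symbol $1*0$ is simply omitted from $\bd'$, which
does not affect $\Phi$.

Since $|c_1|\ge|c_2|$, the number of such $h$ is
\begin{align*}
j_2+\max(0,j_1-\ell_1+\ell_2)&=2\ell_2-\min(|c_1|,\ell_2)-|c_2|&&(\theta=0),\\
j_1+(j_2+\ell_1-\ell_2+1)&=2\ell_1-|c_1|-|c_2|+1&&(\theta=1).
\end{align*}
In both cases this is $\beta(d_1,d_2)-\beta(c_1,c_2)$, and Lemma \ref{lem:mult}
gives the assertion.

{\it Extraction.} In $\varphi_\bc(u)$, write the vector variables as
$v_a+\sigma_ae_i$ with $v_a\in E_{i-1}$. The ideal of the diagonal is
$(z_1-z_2,\,v_1-v_2,\,\sigma_1-\sigma_2)$. It is homogeneous for the total degree
in $\sigma_1,\sigma_2$ and for the degree in each of the other $\sigma_a$. Hence
the homogeneous component of $\varphi_\bc(u)$ in the multidegree of
$\prod_a\sigma_a^{|c_a|-\ell_a}$ vanishes to order at least $\beta(c_1,c_2)$
along the diagonal.

The coefficients of this component are the $\varphi_{\bd'}(u)$, where $\bd'$ is
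obtained by replacing $(\ell_1,\ell_2)$ with $(\ell_1-h,\ell_2+h)$. They vanish
unless $h$ satisfies \eqref{RANGE} and $\ell_2+h\le|c_2|$. This leaves $m+1$
consecutive values of $h$, including $h=0$, where
\[
m=\min(\ell_1,|c_2|)-\ell_2\quad(\theta=0),\qquad\qquad
m=\ell_2-\ell_1-1\quad(\theta=1).
\]
In both cases $m=\beta(c_1,c_2)-\beta(d_1,d_2)$. Set $\sigma_2=1$, divide by a
power of $\sigma_1$, and apply Lemma \ref{lem:extr}.
\end{proof}

For a configuration $\bc$ in which the cluster $c$ occurs $m_c$ times, set
\[
w(\bc)=\frac{q^{\deg\bc+\sum_{a<b}\beta(c_a,c_b)}}{\prod_c(q)_{m_c}}.
\]

\begin{prop}\label{prop:bound}
We have $\ch A\le\sum_\bc w(\bc)$, where $\bc$ runs over the configurations in
$\cB_0$.
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:filt} to $\cB_0$, where $E_0=0$ and $P_0=\C$. For
$\bc=\bc^m$, the map $\varphi\mapsto\varphi_\bc(1)$ is injective on
$U_{m-1}/U_m$. Its values are polynomials in the $z_a$, homogeneous of degree
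$N-\deg\bc$, symmetric in the variables of equal clusters, and divisible by
$\prod_{a<b}(z_a-z_b)^{\beta(c_a,c_b)}$. This product has the same symmetry,
because $\beta(c,c)$ is even. So the dimension of the space of such polynomials
is the coefficient of $q^N$ in $w(\bc)$.
\end{proof}

\subsection{Sums over configurations}
The shape of a configuration is the partition formed by the nonzero sizes of its
clusters. For partitions $\nu\subset\lambda$ we define a product of Gaussian
binomial coefficients
\[
\qb\lambda\nu=\prod_{j\ge1}\qb{\lambda'_j-\nu'_{j+1}}{\nu'_j-\nu'_{j+1}},
\]
and we set $\qb\lambda\nu=0$ if $\nu\not\subset\lambda$. For a sequence
$\ell=(\ell_a)$, let $\inv\ell$ be the number of pairs $a<b$ with
$\ell_a<\ell_b$.

\begin{lem}\label{lem:sum}
{\rm(i)} Let $\bc$ be a configuration in $\cC_i$ of shape $\lambda$, where
$i\ge2$. The sum of $w(\bd)$ over its children of shape $\nu$ is
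\[
w(\bc)\,q^{\pair\nu\nu-\pair\lambda\nu}\qb\lambda\nu .
\]
If $i=1$, then $\bc$ has a single child $\bd$, and $w(\bd)=w(\bc)$.

{\rm(ii)} Let $\bc$ be a configuration in $\cB_i$ of shape $\nu$, and let
$\lambda$ be a partition with parts at most $K$, or at most $k$ if $i=n$. The sum
of $w(\bd)$ over the children whose nonzero lengths form the partition $\lambda$
is
\[
w(\bc)\,q^{\pair\lambda\lambda-\pair\lambda\nu}\,
\frac{(q)_\nu}{(q)_\lambda}\qb\lambda\nu .
\]
\end{lem}
\begin{proof}
The case $i=1$ of (i) is immediate from \eqref{BETA}. In the other cases we may
assume $\nu\subset\lambda$. List the non-inert parents in weakly decreasing order
of $\varepsilon$. Their sizes then weakly decrease, and equal parents form
blocks. A child is a sequence of lengths $\ell$ which weakly decreases on each
block. The terms $\theta$ in \eqref{BETA} add up to $\inv\ell$.

We use the fact that a $q$-multinomial coefficient counts the rearrangements of a
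multiset by $\inv$. Rearranging within the blocks does not change the number of
inversions between different blocks.

(i) The minima in \eqref{BETA}, summed over all pairs, give
\[
(\pair\nu\nu-|\nu|)-(\pair\lambda\nu-|\nu|).
\]
The denominators in $w(\bd)/w(\bc)$ give one $q$-multinomial coefficient for each
block. So the sum of $w(\bd)/w(\bc)$ is
$q^{\pair\nu\nu-\pair\lambda\nu}\sum_\ell q^{\inv\ell}$, where $\ell$ runs over
all rearrangements of $\nu$, padded with zeros, such that $\ell_a\le\lambda_a$.

Place the entries in decreasing order of their values. The $\nu'_j-\nu'_{j+1}$
entries equal to $j$ go into those of the first $\lambda'_j$ positions which are
still free. There are $\lambda'_j-\nu'_{j+1}$ such positions. Counting inversions
with the smaller entries gives the $j$-th factor of $\qb\lambda\nu$.

(ii) Let $r=\nu'_1$ and $L=\lambda'_1$. The last block consists of $L-r$ copies
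of the parent $1$. The minima in \eqref{BETA} give
\[
(\pair\lambda\lambda-|\lambda|)-(\pair\lambda\nu-|\nu|),
\]
and the degree increases by $|\lambda|-|\nu|$. The denominators give one
$q$-multinomial coefficient for each block, and a factor $1/(q)_{L-r}$. So the
sum of $w(\bd)/w(\bc)$ is
\[
\frac{q^{\pair\lambda\lambda-\pair\lambda\nu}}{(q)_{L-r}}\sum_\ell q^{\inv\ell},
\]
where $\ell$ runs over the rearrangements of $\lambda$ with $\ell_a\ge\nu_a$.

Break the ties among equal parts of $\lambda$ by a total order. This multiplies
$\sum_\ell q^{\inv\ell}$ by $(q)_\lambda/(1-q)^L$. Now choose
$\ell_1,\ell_2,\dots$ in turn. For $a\le r$ the allowed choices are the
$\lambda'_{\nu_a}-a+1$ largest unused parts. For $a>r$ they are all $L-a+1$
unused parts. Choosing the $j$-th largest creates $j-1$ inversions. Hence
\[
\sum_\ell q^{\inv\ell}
=\frac{(q)_{L-r}}{(q)_\lambda}\prod_{a=1}^r\bigl(1-q^{\lambda'_{\nu_a}-a+1}\bigr).
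\]
The last product equals
$\prod_j(q)_{\lambda'_j-\nu'_{j+1}}/(q)_{\lambda'_j-\nu'_j}=(q)_\nu\qb\lambda\nu$.
\end{proof}

To remove the intermediate shapes we use the following known identity. Closely
related Hall--Littlewood sums appear in \cite{W}.

\begin{lem}\label{lem:hom}
For all partitions $\kappa,\lambda$,
\[
\sum_\nu q^{\pair\nu\nu-\pair\kappa\nu-\pair\lambda\nu}\,(q)_\nu
\qb\kappa\nu\qb\lambda\nu=q^{-\pair\kappa\lambda}.
\]
\end{lem}
\begin{proof}
Both sides are Laurent polynomials, so we may take $q=1/p$ with $p$ prime. Let
$M_\lambda$ be the abelian $p$-group of type $\lambda$. It has
$q^{\pair\nu\nu-\pair\lambda\nu}\qb\lambda\nu$ subgroups of type $\nu$ (see
\cite{Bt}), and by duality equally many subgroups with quotient of type $\nu$.
The group $M_\nu$ has $q^{-\pair\nu\nu}(q)_\nu$ automorphisms
\cite[II (1.6)]{Ma}. So the term indexed by $\nu$ counts the homomorphisms
$M_\kappa\to M_\lambda$ whose image has type $\nu$. The total number of
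homomorphisms is $p^{\pair\kappa\lambda}$.
\end{proof}

\begin{prop}\label{prop:sum}
The sum in Proposition \ref{prop:bound} equals the right hand side of \eqref{FA}
in Case {\rm(A)}, and that of \eqref{FC} in Case {\rm(C)}.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:sum} (ii) to the empty configuration. The configurations in
$\cC_n$ whose lengths form a partition $\mu$, with parts at most $k$, have total
weight $q^{\pair\mu\mu}/(q)_\mu$. Their shape is $\mu$ in Case (A) and $2\mu$ in
Case (C).

Let $\bc$ be a configuration in $\cC_{i+1}$ of shape $\kappa$, and let $\lambda$
have parts at most $K$. By Lemmas \ref{lem:sum} and \ref{lem:hom}, the
descendants of $\bc$ in $\cC_i$ of shape $\lambda$ have total weight
\[
w(\bc)\,\frac{q^{\pair\lambda\lambda-\pair\kappa\lambda}}{(q)_\lambda}.
\]
We use this for $i=n-1,\dots,1$. The last step, from $\cC_1$ to $\cB_0$,
preserves the weights.
\end{proof}

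We can now prove the first main result.

\begin{thm}\label{thm:free}
Let $\g=\mathfrak{sp}_{2n}$ or $\mathfrak{sl}_{n+1}$, and let $k\ge1$. The
principal subspace $W\subset L_k(\g)$ is classically free. Moreover
$R_W=S(\n)/I$ and $\gr W=A$.
\end{thm}
\begin{proof}
Propositions \ref{prop:bound}, \ref{prop:sum} and \ref{prop:known} give
$\ch A\le\ch W$. By Lemma \ref{lem:rel} we have the surjections \eqref{SURJ}, so
both are isomorphisms. Restricting to the subalgebras generated by
$\n\otimes t^{-1}$, we obtain $R_W=S(\n)/I$.
\end{proof}

\section{Factorization of the character}

For $m\ge0$, let $B_m$ be the quotient of $S(S^2\C^m)$ by the $(k+1)$-st powers
of the linear elements $u^2\in S^2\C^m$, $u\in\C^m$. Put
$\chi_m=\ch J_\infty B_m$, so that $\chi_0=1$. Set
\[
\chi=\chi_n\quad\text{in Case (A)},\qquad\qquad
\chi=\chi_n\chi_{n-1}\quad\text{in Case (C)}.
\]
In this section we show that $\ch W\le\chi\le\ch A$.

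\subsection{A family of subalgebras}
Let $s\ne0$ be a small parameter. Put $s_l=s^{n-l}$, $g_1=f_1$, and
$g_l=f_l-sf_{l-2}$ for $l\ge2$. We define a Lie subalgebra $\h_s\subset\g$ and a
linear surjection $\iota_s:\n\to\h_s$.

\smallskip
{\it Case} (A). Define a linear map $\tau$ on $E_n$ by $\tau e_l=s_lg_l$. Then
\[
(\tau e_l)(e_i)=s_l\delta_{i,l+1}-s_i\delta_{l,i+1}\qquad(1\le i,l\le n)
\]
is skew-symmetric in $i,l$. Let $\h_s$ be the span of the elements $x(u,\tau u)$,
$u\in E_n$. It is a subalgebra of $\g$, because
\[
[x(u,\tau u),x(u',\tau u')]=(\tau u)(u')\bigl(x(u,\tau u')+x(u',\tau u)\bigr).
\]
For $1\le i\le j\le n$ we set
\[
\iota_s\,x(e_i,f_j)=\frac{x(e_i,\tau e_j)+x(e_j,\tau e_i)}{(1+\delta_{ij})s_j}
=\frac{x(e_i,g_j)+s^{j-i}x(e_j,g_i)}{1+\delta_{ij}}.
\]

{\it Case} (C). Put
\begin{align*}
&\psi_1=e_1,\qquad\psi_i=e_i+s_{i-1}f_{i-2}&&(2\le i\le n),\\
&\psi'_l=e_l+s_lf_l=\psi_l+s_lg_l&&(1\le l\le n-1).
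\end{align*}
Let $V_s$ and $V'_s$ be the spans of the $\psi_i$ and of the $\psi'_l$. We have
$\omega(\psi_i,\psi'_l)=0$ for all $i,l$. So the subalgebras $S^2V_s$ and
$S^2V'_s$ of $\g$ commute, and we let $\h_s$ be their sum. We set
$\iota_s\,x(e_i,e_j)=x(\psi_i,\psi_j)$ and, for $1\le i\le j\le n-1$,
\[
\iota_s\,x(e_i,f_j)=\frac{x(\psi'_i,\psi'_j)-x(\psi_i,\psi_j)}{(1+\delta_{ij})s_j}
=\frac{x(\psi_i,g_j)+s^{j-i}x(g_i,\psi_j)+s_i\,x(g_i,g_j)}{1+\delta_{ij}}.
\]

In both cases $\iota_s$ tends to the inclusion $\n\subset\g$ as $s\to0$. So it is
bijective onto $\h_s$ for small $s$. Counting dimensions, we find that $\h_s$ is
identified with $S^2E_n$ in Case (A), and with $S^2V_s\oplus S^2V'_s$ in Case
(C).

Let $I_s\subset S(\h_s)$ be the ideal generated by the $x(u,\tau u)^{k+1}$,
$u\in E_n$, in Case (A), and by the $x(u,u)^{k+1}$, $u\in V_s\cup V'_s$, in Case
(C). Then $S(\h_s)/I_s$ is isomorphic to $B_n$ or to $B_n\otimes B_{n-1}$,
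respectively. Therefore
\begin{equation}\label{CHI}
\ch J_\infty(S(\h_s)/I_s)=\chi.
\end{equation}

\begin{prop}\label{prop:lower}
We have $\ch W\le\chi$.
\end{prop}
\begin{proof}
Let $W^s=U(\h_s\otimes t^{-1}\C[t^{-1}])\vac\subset L_k(\g)$. By \eqref{INT},
\eqref{SURJ} for $\h_s$, and \eqref{CHI}, we have $\ch W^s\le\chi$.

Fix $N$, and choose a basis of $W_N$ consisting of monomials
$X_1(-m_1)\cdots X_r(-m_r)\vac$ with $X_a\in\n$. If we replace each $X_a$ by
$\iota_sX_a$, these vectors remain linearly independent for small $s$. Hence
$\dim W_N\le\dim W^s_N$.
\end{proof}

\subsection{Limits of the relations}
For the other inequality we show that the generators of $I$ are limits of
elements of $I_s$.

\begin{lem}\label{lem:sl2}
Let $2a+b>2k$. There is a homogeneous polynomial $G\in\C[X,X']$ of degree $a-1$
such that
\[
X^a(X'-X)^b-(X'-X)^{b+1}G\in(X^{k+1},X'^{\,k+1}).
\]
\end{lem}
\begin{proof}
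If $a>k$, take $G=0$. Otherwise, regard $\C[X,X']/(X^{k+1},X'^{\,k+1})$ as the
tensor product of two irreducible $\mathfrak{sl}_2$-modules of dimension $k+1$,
on which the raising operator $e$ is multiplication by $X'-X$. The element $X^a$
has weight $2a-2k\le0$. Write $X^a=G_0+eG$, where $G_0$ has the same weight and
is killed by the lowering operator. Since $b>2k-2a$, we have $e^bG_0=0$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\chi\le\ch A$.
\end{prop}
\begin{proof}
Consider first the generators \eqref{RA} and \eqref{RC2}. They are homogeneous in
$w$. By Zariski density, their span does not change if we restrict to
\[
v=\sum_{j\le i}v_je_j,\qquad
w=v_if_i+\sum_{j>i}w_jf_j+\sum_{j\le n}t_je_j,
\]
where the last sum is absent in Case (A). Put $\alpha_j=v_j$ for $j\le i$, and
$\alpha_j=s^{j-i}w_j$ for $j>i$. As $s\to0$,
\[
\sum_j\alpha_je_j\longrightarrow v,\qquad
\frac1{s_i}\sum_j\alpha_js_jg_j\longrightarrow v_if_i+\sum_{j>i}w_jf_j.
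\]

In Case (A), take $u=\sum_j\alpha_je_j$. Then $(s_i^{-1}x(u,\tau u))^{k+1}$ lies
in $I_s$ and tends to $x(v,w)^{k+1}$.

In Case (C), take
\[
u=\sum_{j<n}\alpha_j\psi_j-s_i\sum_{j\le n}t_j\psi_j\in V_s,\qquad
u'=\sum_{j<n}\alpha_j\psi'_j\in V'_s.
\]
Then $u,u'\to v$ and $(u'-u)/s_i\to w$. Put $X=x(u,u)$, $X'=x(u',u')$ and
\[
Y=\frac{X'-X}{2s_i}=x\Bigl(\frac{u+u'}2,\frac{u'-u}{s_i}\Bigr).
\]
By Lemma \ref{lem:sl2}, the element $X^aY^b-2s_iY^{b+1}G(X,X')$ lies in $I_s$. It
tends to $x(v,v)^ax(v,w)^b$. Finally, \eqref{RC1} is the limit of $x(u,u)^{k+1}$
for $u=\sum_jv_j\psi_j$.

Choose a linear projection $\pi:\g\to\n$. For small $s$ it maps $\h_s$
isomorphically onto $\n$. We have shown that $I$ is generated by limits of
homogeneous elements of the ideals $\pi(I_s)\subset S(\n)$. So in a fixed weight
$N$, the defining ideal of $A$ has a basis consisting of limits of elements of
the defining ideal of $J_\infty(S(\n)/\pi(I_s))$. For small $s$ these elements
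are linearly independent. The proposition now follows from \eqref{CHI}.
\end{proof}

Combining these propositions with Theorem \ref{thm:free}, we obtain the second
main result.

\begin{thm}\label{thm:factor}
For all $n,k\ge1$,
\[
H_{C_n,k}(q)=H_{A_n,k}(q)\,H_{A_{n-1},k}(q).
\]
Equivalently, the sum \eqref{FC} is the product of the sums \eqref{FA} of ranks
$n$ and $n-1$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:free} we have $\ch A=\ch W$. So Propositions \ref{prop:lower}
and \ref{prop:upper} give $\ch W=\chi$. That is, $H_{A_m,k}=\chi_m$ for all $m$,
and $H_{C_n,k}=\chi_n\chi_{n-1}$.
\end{proof}

\begin{rem}
The series $H_{A_{2r},k}$ is the vacuum character of $L_k(\mathfrak{sp}_{2r})$
\cite{FS,St}, and $H_{A_{2r-1},k}$ is the vacuum supercharacter of
$L_k(\mathfrak{osp}(1|2r))$ \cite{CG}, both normalized to have constant term $1$.
Together with these results, Theorem \ref{thm:factor} identifies $H_{C_n,k}$ with
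the vacuum supercharacter of
\[
L_k(\mathfrak{sp}_{2\lfloor n/2\rfloor})\otimes
L_k(\mathfrak{osp}(1|2\lceil n/2\rceil)).
\]
For $k=1$ this identification is in \cite{Mi}.
\end{rem}

\begin{thebibliography}{DFMM}
\bibitem[CG]{CG}
T.~Creutzig and N.~Garner,
work on affine $\mathfrak{osp}(1|2n)$ and the Warnaar--Zudilin conjecture,
quoted from \cite[Sections 1.1 and 1.11]{Mi}, where it is reference~19.
\end{thebibliography}

\end{document}
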